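\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,xspace}
\usepackage[round]{natbib}

\newtheorem{result}{Result}
\newtheorem{algorithm}[result]{Algorithm}
\newtheorem{definition}[result]{Definition}
\newtheorem{theorem}[result]{Theorem}
\newtheorem{lemma}[result]{Lemma}
\newtheorem{proposition}[result]{Proposition}

\newcommand{\CFTP}{\emph{CFTP}\xspace}
\newcommand{\domCFTP}{\emph{domCFTP}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Positive Recurrence and Perfect Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{K04} showed that every geometrically ergodic Markov chain has a dominated Coupling from The Past algorithm, and \citet{CK07} asked whether positive recurrence is enough. We show that it is, provided the chain may carry one auxiliary integer. If instead a scale function on the original state space must be dominated co-adaptively, then the answer is negative, and we locate the threshold. The drift condition \(PV\leq V-\kappa\exp(c\sqrt{\log V\log\log V})+b\I_C\) guarantees such a dominating process if and only if \(c\geq2\). If the sub-sampling period must also be bounded, then no sub-geometric drift condition suffices.
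\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(X\) be an aperiodic positive Harris-recurrent Markov chain on a Polish space \(\X\), with kernel \(P\) and equilibrium distribution \(\pi\). We write \(\|\cdot\|\) for total variation distance.

\begin{definition}
A set \(C\subseteq\X\) is \emph{small (of order \(m\))} if, for some \(\beta\in(0,1)\) and probability measure \(\nu\),
\begin{equation}\label{eq:small}
P^m(x,\cdot)\;\geq\;\beta\,\I_C(x)\,\nu(\cdot)\,.
\end{equation}
A \emph{scale function} is a measurable \(\Lambda:\X\to[1,\infty)\) whose sub-level sets are all small.
\end{definition}

Scale functions usually come from a \emph{Foster--Lyapunov condition}
\begin{equation}\label{eq:drift}
PV\;\leq\;V-\varphi(V)+b\,\I_C\,,
\end{equation}
where \(C\) is small, \(V:\X\to[1,\infty)\) is bounded on \(C\), and \(\varphi\) is positive and non-decreasing. Such a \(V\) is a scale function \citep[Theorems 14.2.3 and 5.5.7]{MT93}. Linear \(\varphi\) corresponds to geometric ergodicity and constant \(\varphi\) to positive recurrence; for the rates in between see \citet{DFMS04}.

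\citet{FT98} showed that the Coupling from The Past (\CFTP) algorithm of \citet{PW96} is available, in principle, exactly for uniformly ergodic chains. Dominated \CFTP (\domCFTP; see \citealp{KM00}) reaches further. \citet{K04} proved that if \eqref{eq:drift} holds with linear \(\varphi\) then, after sub-sampling with a fixed period, there is a \domCFTP algorithm whose dominating process bounds \(V(X)\). \citet{CK07,CK07b} asked whether every positive recurrent chain has a \domCFTP algorithm. They allowed the dominating process to pause for a time depending on its level, and so treated a class of \emph{tame} chains. This class includes the case \(\varphi(v)=\kappa v^\alpha\) with \(\alpha>3/4\), a range which \citet{CF09} extended to \(\alpha>1/2\). We know of no later improvement.

The following definition is that of \citet{K04}, enlarged to allow arbitrary pauses. The index \(k\) counts moves of the dominating process.

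\begin{definition}\label{def:dom}
A \emph{dominating process for \(X\) based on the scale function \(\Lambda\)} is a stationary ergodic sequence \((Y_k,N_k)_{k\in\mathbb Z}\) of \emph{levels} \(Y_k\in[1,\infty)\) and \emph{pauses} \(N_k\in\{1,2,\ldots\}\), with \(\E N_0<\infty\), which is coupled to processes \((X^{x,j}_k)_{k\geq j}\) with \(X^{x,j}_j=x\) as follows. All are adapted to one filtration \((\F_k)\), the coupling is \emph{co-adapted} in the sense that
\begin{equation}\label{eq:coadapted}
\PP[X^{x,j}_{k+1}\in\cdot\mid\F_k]\;=\;P^{N_k}(X^{x,j}_k,\cdot)\,,
\end{equation}
and for some \(h\) and \(\varepsilon>0\):
\begin{itemize}
\item[(a)] for all \(x\) and \(k\geq j\), almost surely \(\Lambda(X^{x,j}_k)\leq Y_k\) implies \(\Lambda(X^{x,j}_{k+1})\leq Y_{k+1}\);
\item[(b)] on \(\{Y_k\leq h\}\), with conditional probability at least \(\varepsilon\) given \(\F_k\), there is \emph{coalescence}: the set \(\{X^{x,j}_{k+1}:x\in\X,\ j\leq k,\ \Lambda(X^{x,j}_k)\leq Y_k\}\) is a singleton;
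\item[(c)] \(\PP[Y_0\leq h]>0\).
\end{itemize}
\end{definition}

\citet{K04} uses constant \(N_k\), and \citet{CK07} take \(N_k\) to be a function of \(Y_k\).\footnote{As printed, their definitions exempt the first step \(k=j\) from (a), although their constructions do not. Nothing here depends on this. In our counter-examples one can attach to each state a transient half-line leading deterministically to it. Then every state is occupied at step \(k\) by a chain started at step \(k-1\).} The condition \(\E N_0<\infty\) is what allows the process to be in equilibrium on the original clock.

\begin{algorithm}\label{alg}\leavevmode
\begin{enumerate}
\item Draw \((Y_0,N_0)\) from its equilibrium law weighted by \(N_0\).
\item Extend the dominating process and the coupling backwards until a step is found at which coalescence occurs.
\item Run the coupling forwards from the coalesced state to step \(0\), reaching a state \(\xi_0\).
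\item Run \(X\) from \(\xi_0\) for a time uniform on \(\{0,\ldots,N_0-1\}\), and return the result.
\end{enumerate}
\end{algorithm}

In both of our constructions \(Y\) is an irreducible Markov chain on a countable set and \(N_k\) is a function of \(Y_k\). Moreover
\[
Y_{k+1}=f(Y_k,\omega_{k+1})\,,\qquad X^{x,j}_{k+1}=\Phi(X^{x,j}_k,Y_k,\omega_{k+1})\,,
\]
where the \(\omega_k\) are identically distributed, \(\omega_{k+1}\) is independent of \(\F_k\), and coalescence is signalled by \((Y_k,\omega_{k+1})\). The algorithm is then correct, for the following reason. By ergodicity, coalescence occurs at arbitrarily early steps. By (a), the trajectories issuing from these coalescences fit together into one adapted sequence \((\xi_k)\), which is stationary jointly with \(Y\) and satisfies \eqref{eq:coadapted}. The output has law \(\pi'=\E[\sum_{i<N_0}P^i(\xi_0,\cdot)]/\E N_0\), and
\[
\pi'P-\pi'\;=\;\bigl(\PP[\xi_1\in\cdot]-\PP[\xi_0\in\cdot]\bigr)/\E N_0\;=\;0\,.
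\]
Hence \(\pi'=\pi\).

As in the papers cited, these are algorithms in principle. We suppose that the constants and tail bounds which define \(Y\) are known, and that couplings involving finitely many steps of \(X\) can be implemented.

Our first result needs no rate of convergence at all.

\begin{theorem}\label{thm:all}
Let \(X\) be any aperiodic positive Harris-recurrent chain, and let \(\Lambda:\X\to[1,\infty)\) be measurable. There are an integer \(m\), an increasing function \(g\), and an aperiodic positive Harris-recurrent chain \((\widehat X,R)\) on a Borel subset of \(\X\times\{1,2,\ldots\}\), such that:
\begin{itemize}
\item[(i)] for each \(x\), the law of \(R_0\) can be chosen so that \(\widehat X\) has the law of \((X_{mk})_{k\geq0}\) started at \(x\); in equilibrium \(\widehat X_k\) has law \(\pi\);
\item[(ii)] \((x,r)\mapsto g(r)\) is a scale function for \((\widehat X,R)\), and \(\Lambda(\widehat X_k)\leq g(R_k)\) always;
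\item[(iii)] \((\widehat X,R)\) has a dominating process based on this scale, with \(N_k\equiv1\) and \(\varepsilon=1\).
\end{itemize}
The first coordinate of the output of Algorithm \ref{alg} is a perfect draw from \(\pi\).
\end{theorem}

The integer \(R\) carries information about the future of \(\widehat X\), so \(\widehat X\) on its own is not coupled co-adaptively. Our second result says when \(R\) can be dispensed with. Put
\[
L(v)=\exp\sqrt{\log v\,\log\log v}\quad(v\geq e)\,,\qquad L(v)=1\quad(1\leq v\leq e)\,.
\]
This grows more slowly than any positive power of \(v\), and faster than any power of \(\log v\).

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] If \eqref{eq:drift} holds with \(\varphi=\kappa L^2\) for some \(\kappa>0\), then \(X\) has a dominating process based on \(V\), for which Algorithm \ref{alg} returns a perfect draw from \(\pi\).
\item[(ii)] For each \(c\in(0,2)\) there is an irreducible aperiodic chain on a countable set which satisfies \eqref{eq:drift} with \(\varphi=L^c/4\), but has no dominating process based on any scale function.
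\item[(iii)] For each \(\varphi\) with \(\varphi(v)/v\to0\) there is an irreducible aperiodic chain on a countable set which satisfies \eqref{eq:drift}, but has no dominating process with bounded pauses based on any scale function.
\end{itemize}
\end{theorem}

Theorem \ref{thm:all} is proved in Section \ref{sec:all}, Theorem \ref{thm:sharp}(i) in Section \ref{sec:scale}, and the remaining parts in Section \ref{sec:counter}. Section \ref{sec:scale} also shows that every polynomially ergodic chain is tame on a full absorbing set, which answers a second question of \citet{CK07}.

\section{Positive recurrence implies \domCFTP}\label{sec:all}

We cut the chain into tours between regenerations, and let \(R\) be a deadline for the end of the current tour. The deadlines are dominated by the largest residual service time in a \(D/G/\infty\) queue.

The ingredients have a history. Tours and bounds on their lengths underlie exact samplers which do not use \CFTP \citep{AGT92,BM07,FH12}. For countable state spaces, \citet{BHM18} study the paths launched from one state at all times; they show that these occupy finitely many states at any instant, but leave aside the existence of an algorithm. \citet{BD13} use infinite-server queues to dominate loss systems, and \citet{CFF02} use a similar regeneration structure for processes with long memory. The recursion \eqref{eq:exchange} below is a random exchange process \citep{HN76}.

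There are \(m\), \(C\), \(\beta\), \(\nu\) satisfying \eqref{eq:small} with \(\pi(C)>0\) and \(\nu(C)>0\), and the \(m\)-skeleton is positive Harris-recurrent with equilibrium \(\pi\) \citep[Theorems 5.2.2, 9.1.6 and 10.4.5]{MT93}. Following \citet{N78}, put \(Q=P^m-\beta\,\I_C\otimes\nu\). A \emph{tour} is a path \(w=(w_0,\ldots,w_{T-1})\) of the sub-Markov kernel \(Q\), run until it is killed. Write \(\PP_x\) and \(\PP_\nu\) for its law when started from \(x\) and from \(\nu\). Harris recurrence gives \(\PP_x[T<\infty]=1\) for all \(x\). Iterating \(\pi=\pi Q+\beta\pi(C)\nu\) therefore gives
\begin{equation}\label{eq:kac}
\pi=\beta\pi(C)\sum_{n\geq0}\nu Q^n\,,\qquad \E_\nu T=\frac1{\beta\pi(C)}<\infty\,.
\end{equation}

\begin{lemma}\label{lem:deadline}
One can choose \(1\leq g(1)<g(2)<\cdots\to\infty\) so that the \emph{deadline}
\[
\rho(w)\;=\;\min\{r\geq T:\ \Lambda(w_i)\leq g(r-i)\text{ for all }i<T\}
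\]
satisfies \(\E_\nu\rho<\infty\) and \(\PP_\nu[\rho=1]>0\).
\end{lemma}

\begin{proof}
The variable \(\Lambda^*=\max_{i<T}\Lambda(w_i)\) is finite, so we can arrange that \(\PP_\nu[\Lambda^*>g(r)]\leq2^{-r}\beta\nu(C)\) for all \(r\). Then \(\rho\leq T-1+\min\{r:\Lambda^*\leq g(r)\}\) has finite mean. Since \(\PP_\nu[T=1]=\beta\nu(C)\), we also have \(\PP_\nu[\rho=1]\geq\beta\nu(C)/2\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If \(T>1\), let \(w'=(w_1,\ldots,w_{T-1})\). The definition of \(\rho\) gives
\begin{equation}\label{eq:rho}
T\leq\rho(w)\,,\qquad\Lambda(w_0)\leq g(\rho(w))\,,\qquad\rho(w')\leq\rho(w)-1\,.
\end{equation}
Let \(\Gamma(x,\cdot)\) be the law of \((x,\rho)\) under \(\PP_x\). The augmented chain lives on \(\{(x,r):\PP_x[\rho=r]>0\}\), and on this set \(\Lambda(x)\leq g(r)\). Its kernel \(\widehat P\) is as follows. From \((x,r)\), draw \(w\) from \(\PP_x[\,\cdot\mid\rho=r]\). If \(T>1\), move to \((w_1,\rho(w'))\). If \(T=1\), \emph{regenerate}, moving to an independent draw from \(\nu\Gamma\). By \eqref{eq:rho}, \(R\) falls by at least \(1\) at every step without regeneration, and regeneration is certain when \(R=1\).

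If the current state has law \(\Gamma(x,\cdot)\), then \(w\) has law \(\PP_x\). The Markov property of tours therefore gives
\[
\Gamma\widehat P\;=\;Q\Gamma+\beta\,\I_C\otimes\nu\Gamma\;=\;P^m\Gamma\,.
\]
This is an intertwining in the sense of \citet{RP81}. Start from \(\Gamma(x,\cdot)\). By induction, the conditional law of \((\widehat X_k,R_k)\) given \(\widehat X_0,\ldots,\widehat X_k\) is \(\Gamma(\widehat X_k,\cdot)\), and \(\widehat X\) is Markov with kernel \(P^m\). Also \(\pi\Gamma\) is invariant for \(\widehat P\).

Let \(S\) be any integer-valued variable which stochastically dominates the \(\PP_\nu\)-law of \(\rho\), with \(\E S<\infty\) and \(\PP[S=1]>0\). Lemma \ref{lem:deadline} shows that one exists. Take independent identically distributed pairs \((S_k,Z_k)_{k\in\mathbb Z}\), where \(S_k\) is distributed as \(S\), \(Z_k\) has law \(\nu\Gamma\), and the second coordinate of \(Z_k\) is at most \(S_k\). Drive all copies of the augmented chain by a further independent sequence of uniform variables, sending every copy which regenerates at step \(k\) to \(Z_k\). Define
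\begin{equation}\label{eq:exchange}
U_k\;=\;\sup_{i\geq0}\,(S_{k-i}-i)\;=\;\max\{U_{k-1}-1,\,S_k\}\,.
\end{equation}
Then
\begin{equation}\label{eq:product}
\PP[U_k\leq r]\;=\;\prod_{i\geq r}\PP[S\leq i]\,.
\end{equation}
Our assumptions on \(S\) make this positive for \(r=1\), and make it tend to \(1\) as \(r\to\infty\). So \(U\) is a finite-valued stationary ergodic Markov chain.

Every copy satisfies \(R_k\leq\max\{R_{k-1}-1,S_k\}\). Hence \(Y_k=g(U_k)\) satisfies Definition \ref{def:dom}(a). If \(U_k=1\) then all dominated copies move to \(Z_{k+1}\), so (b) and (c) hold with \(h=g(1)\) and \(\varepsilon=1\).

On the event \(S_1=\cdots=S_{n-1}=1\), every copy with \(R_0\leq n\) is at \(Z_n\) at step \(n\). Thus \(\{r\leq n\}\) is small, and \(g(r)\) is a scale function. Finally, a copy started at \((x,r)\) regenerates within \(r\) steps and is dominated from then on. It merges with the stationary sequence \(\xi\) of Section \ref{sec:intro} after the next visit of \(U\) to \(1\). So the augmented chain converges in total variation to one limit from every starting point. It is therefore aperiodic and positive Harris-recurrent, and its equilibrium is \(\pi\Gamma\).
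\end{proof}

The process \(U\) depends on \(X\) only through a tail bound. Its equilibrium can be sampled by inverting \eqref{eq:product}, and a reversed step has finitely many outcomes because \(U_{k-1}\leq U_k+1\). The event \(\{\rho=r\}\) is decided by the first \(r\) steps of a tour, so \(\widehat P\) can be simulated from the split chain by rejection.

\section{Weak drift implies domination in scale}\label{sec:scale}

The geometric case rests on Markov's inequality for \(V(X_1)\). We replace it by the following bound.

\begin{lemma}\label{lem:tail}
Under \eqref{eq:drift}, for all \(x\), all \(y>0\) and all integers \(n\geq\sup_CV\),
\[
P^n(x,\{V>y\})\;\leq\;\frac{V(x)}{y+n\varphi(n)}+\frac{(1+b)n}{y}\,.
\]
\end{lemma}

\begin{proof}
Let \(\sigma=\inf\{k\geq0:V(X_k)\leq n\}\). Before time \(\sigma\) the chain is outside \(C\) and \(\varphi(V)\geq\varphi(n)\). So \(V(X_{k\wedge\sigma})+(k\wedge\sigma)\varphi(n)\) is a non-negative supermartingale. Markov's inequality at \(k=n\) bounds the probability of \(\{\sigma>n,\ V(X_n)>y\}\) by the first term. On \(\{\sigma\leq n\}\), the inequality \(PV\leq V+b\) shows that \(V(X_n)\) has conditional mean at most \(n+bn\) given the past at \(\sigma\). This gives the second term.
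\end{proof}

Write \(\lambda(s)=\sqrt{s\log s}\), so that \(L(e^s)=e^{\lambda(s)}\). For \(s>1\),
\begin{equation}\label{eq:lambda}
\lambda(s)\lambda'(s)=\frac{1+\log s}2\,,\qquad\lambda''(s)=-\frac{1+\log^2s}{4\lambda(s)^3}\,.
\end{equation}
Thus \(\lambda\) is increasing and concave, and \(\lambda'\to0\). Take \(\varphi=\kappa L^2\), and for integers \(j\geq2\) put
\begin{gather*}
H_j=e^{j-\lambda(j)}\,,\qquad n_j=\lceil H_j/j^2\rceil\,,\\
q(j,i)=\frac{e^j}{e^i+n_j\varphi(n_j)}+(1+b)n_je^{-i}\qquad(i\geq j-1)\,.
\end{gather*}
At level \(e^j\) the dominating process will pause for time \(n_j\), and will then move above level \(e^i\) with probability \(q(j,i)\). The exponent \(2\) is used only in the next estimate.

\begin{lemma}\label{lem:sum}
\(\sum_{i\geq j-1}H_i\,q(j,i)=o(H_j)\) as \(j\to\infty\).
\end{lemma}

\begin{proof}
The second term of \(q\) contributes \((1+b)n_j\sum_{i\geq j-1}e^{-\lambda(i)}=o(H_j)\). Let \(z=\log(n_j\varphi(n_j))\). The first term contributes at most
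\begin{equation}\label{eq:firstterm}
e^{j-z}\sum_{j-1\leq i\leq z}H_i+e^j\sum_{i>z}e^{-\lambda(i)}\;=\;O\!\left(\frac{e^{j-\lambda(z)}}{\lambda'(z)}\right).
\end{equation}
Here we used \(H_{i+1}/H_i\to e\), and also \(\int_z^\infty e^{-\lambda(s)}\,ds\sim e^{-\lambda(z)}/\lambda'(z)\). The latter follows from l'H\^opital's rule, because \(\lambda''/(\lambda')^2\to0\).

Now \(\log n_j=j-\lambda(j)+O(\log j)\), so \(\lambda(\log n_j)=\lambda(j)+O(\log j)\) by \eqref{eq:lambda}. Hence
\[
z\;=\;\log n_j+2\lambda(\log n_j)+\log\kappa\;=\;j+\lambda(j)+O(\log j)\,.
\]
Taylor's theorem and \eqref{eq:lambda} give \(\lambda(z)=\lambda(j)+\frac12\log j+O(1)\) and \(1/\lambda'(z)=O(\sqrt{j/\log j})\). So \eqref{eq:firstterm} is \(O(H_j/\sqrt{\log j})\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
\emph{The dominating process.} Recall that \(H_{j-1}/H_j\to1/e\). By Lemma \ref{lem:sum} we can fix \(J\) so that \(\{V\leq e^J\}\) is non-empty, \(H_j\) increases for \(j\geq J\), and every \(j>J\) satisfies \(n_j\geq\sup_CV\), \(H_j\geq j^2\), \(q(j,j-1)<1\) and
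\begin{equation}\label{eq:Hdrift}
H_{j-1}+2\sum_{i\geq j-1}H_i\,q(j,i)\;\leq\;H_j/2\,.
\end{equation}
The set \(\{V\leq e^J\}\) is small; let \(m\), \(\beta\leq1/2\) and \(\nu\) satisfy \eqref{eq:small} for this set. At the bottom level only, redefine
\[
n_J=m\,,\qquad q(J,i)=\min\{1,\ \beta^{-1}(e^J+bm)e^{-i}\}\quad(i\geq J)\,.
\]
Set \(q(j,i)=1\) for \(i<\max\{j-1,J\}\). Let \(U\) be the chain on \(\{J,J+1,\ldots\}\) with \(\PP[U_{k+1}>i\mid U_k=j]=q(j,i)\), and put
\[
Y_k=e^{U_k}\,,\qquad N_k=n_{U_k}\,.
\]
The chain \(U\) can jump arbitrarily high from \(J\), and can step down by one from each \(j>J\). So it is irreducible.

Summation by parts, the bound \(H_{i+1}-H_i\leq2H_i\), and \eqref{eq:Hdrift} give \(\E[H_{U_1}\mid U_0=j]\leq H_j/2\) for \(j>J\). In the same way \(B=\E[H_{U_1}\mid U_0=J]\) is finite, because \(\sum_ie^{-\lambda(i)}<\infty\). Let \(\mu_j\) be the mean number of visits to \(j\) in an excursion from \(J\), with \(\mu_J=1\). Then \(\sum_{j>J}\mu_jH_j\leq B(1+\frac12+\frac14+\cdots)=2B\). So \(U\) is positive recurrent, with equilibrium proportional to \(\mu\), and
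\begin{equation}\label{eq:envelope}
\mu_jn_j\;\leq\;4B/j^2\qquad(j>J)\,.
\end{equation}
In particular \(\E N_0<\infty\) in equilibrium.

\emph{The coupling.} Suppose \(U_k=j\) and \(V(x)\leq e^j\). If \(j>J\), then Lemma \ref{lem:tail} gives \(P^{n_j}(x,\{V>e^i\})\leq q(j,i)\) for all integers \(i\). Since \(Y\) takes only the values \(e^i\), the law of \(V\) under \(P^{n_j}(x,\cdot)\) is stochastically dominated by the conditional law of \(Y_{k+1}\).

If \(j=J\), write \(P^m(x,\cdot)=\beta\nu+(1-\beta)\widetilde P(x,\cdot)\). We have \(P^mV(x)\leq e^J+bm\) and \(1-\beta\geq\beta\). So both \(\nu(V)\) and \(\widetilde PV(x)\) are at most \(\beta^{-1}(e^J+bm)\). By Markov's inequality, the same stochastic domination holds for each of \(\nu\) and \(\widetilde P(x,\cdot)\) separately.

Let \(\omega_{k+1}\) consist of two uniform variables \(u,u'\) and a coin showing heads with probability \(\beta\), all independent. Take \(Y_{k+1}\) to be the \(u\)-quantile of its conditional law. If \(U_k=J\), a copy at a state \(x\) with \(V(x)\leq e^J\) is to move according to \(\nu\) on heads and \(\widetilde P(x,\cdot)\) on tails. In all other cases a copy at \(x\) is to move according to \(P^{N_k}(x,\cdot)\). To make the move, take the new value of \(V\) to be the \(u\)-quantile of \(V\) under the prescribed law, and use \(u'\) to draw the new state conditionally on that value. This can be done measurably in \(x\), since \(\X\) is Polish.

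Now \eqref{eq:coadapted} holds by construction, and (a) holds because the quantiles are ordered. If \(U_k=J\) and the coin shows heads, then all dominated copies move to the same state. So (b) and (c) hold with \(h=e^J\) and \(\varepsilon=\beta\).
\end{proof}

This dominating process can be simulated as Algorithm \ref{alg} requires. Since \(U\) descends by at most one level at a time, the \(\mu_j\) are given by the finite recursion
\[
\mu_{i+1}\bigl(1-q(i+1,i)\bigr)\;=\;\sum_{j=J}^i\mu_j\,q(j,i)\,.
\]
Step 1 is then rejection sampling under the envelope \eqref{eq:envelope}, and a reversed step has finitely many outcomes with known probabilities. The order \(m\) affects only the transitions out of level \(J\), and not the choice of \(J\). This avoids the circularity between threshold and order described by \citet{CK07b}.

We turn to tameness. \citet[Definition 14]{CK07} call \(X\) \emph{tame} if there are a scale function \(W\) and constants \(a,d,b'\) and \(\alpha,\delta\in(0,1)\), with \(\log\alpha<\delta^{-1}\log(1-\delta)\), such that
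\[
P^{\lceil aW(x)^\delta\rceil}W(x)\leq\alpha W(x)\ \text{ if }W(x)>d\,,\qquad PW(x)\leq\alpha W(x)+b'\ \text{ otherwise.}
\]
They ask whether a polynomially ergodic chain can fail to be tame.

\begin{proposition}\label{prop:tame}
Suppose that \(n^\gamma\|P^n(x,\cdot)-\pi\|\to0\) for some \(\gamma>0\) and \(\pi\)-almost all \(x\). Then \(X\) is tame on an absorbing set of full \(\pi\)-measure.
\end{proposition}

\begin{proof}
We may assume \(\gamma<1\). Use the tours of Section \ref{sec:all}. By \eqref{eq:kac}, \(\nu\ll\pi\). After conditioning \(\nu\) on a suitable set and reducing \(\beta\), we may therefore assume \(\|\nu P^n-\pi\|=O(n^{-\gamma})\). The renewal sequence of \(T\) is then \(u_0=1\), \(u_n=\beta\nu P^{m(n-1)}(C)=1/\E_\nu T+O(n^{-\gamma})\). As \(z\uparrow1\),
\[
\sum_{n\geq0}\PP_\nu[T>n]z^n\;=\;\Bigl((1-z)\sum_{n\geq0}u_nz^n\Bigr)^{-1}\;=\;\E_\nu T+O((1-z)^\gamma)\,.
\]
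Taking \(z=1-1/k\) gives \(\sum_{n\geq k}\PP_\nu[T>n]=O(k^{-\gamma})\). So \(b=\E_\nu T^p\) is finite for \(p=1+\gamma/2\).

Put \(V_0(x)=\E_xT^p\) and \(V=\sum_{i<m}P^iV_0\). Then \(P^mV_0\leq QV_0+b\leq V_0+b\), and so \(PV\leq V+b\). By \eqref{eq:kac}, \(V_0\) is finite \(\pi\)-almost everywhere. Hence so is \(P^mV_0=P^{m-i}(P^iV_0)\), and by invariance so is each \(P^iV_0\) with \(i<m\). Restrict \(X\) to the full absorbing set \(\{V<\infty\}\). Conditioning on the first regeneration gives
\begin{equation}\label{eq:uniform}
\|P^n(x,\cdot)-\pi\|\;\leq\;(2m/n)^pV(x)+\|\nu P^{\lfloor n/2\rfloor}-\pi\|\,.
\end{equation}
On any sub-level set of \(V\) we thus have \(P^n(x,C)\geq\pi(C)/2\) for a suitable \(n\). So \(V\) is a scale function.

Choose \(1/p<\theta<\zeta<1\), and put \(W=V^\zeta\), \(v=V(x)\) and \(n=\lceil v^\theta\rceil\). By H\"older's inequality,
\[
P^nW(x)\;\leq\;v^{\zeta/2}+(v+bn)^\zeta\,P^n(x,\{V>\sqrt v\})^{1-\zeta}\,.
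\]
By \eqref{eq:uniform} this is \(o(v^\zeta)\) as \(v\to\infty\). Also \(PW\leq V+b\). So \(X\) is tame with \(a=1\) and \(\delta=\theta/\zeta\): any \(\alpha>0\) can be achieved by taking \(d\) and \(b'\) large.
\end{proof}

\section{Counter-examples}\label{sec:counter}

The obstruction comes from the fact that a scale function orders the states totally. In both examples the states are grouped into \emph{floors}, and the chain enters a floor at a uniformly chosen state. Whatever the scale, a process dominating that state must also dominate all the lower-ranked states of the floor. Different states threaten upward jumps of different sizes, and the dominating process must allow for all of these at once.

In both examples the state space is countable and all small sets are finite. Given a dominating process, put \(K_k=\{x:\Lambda(x)\leq Y_k\}\). These sets are finite and form a stationary sequence. They are non-empty with positive probability; this is our only use of Definition \ref{def:dom}(b) and (c). Applying \eqref{eq:coadapted} and (a) to \(X^{x,k}\) gives, for every state \(x\) and set \(D\),
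\begin{equation}\label{eq:hit}
\PP[K_{k+1}\cap D\neq\emptyset\mid\F_k]\;\geq\;P^{N_k}(x,D)\qquad\text{on }\{x\in K_k\}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
\emph{The chain.} Put \(t_s=e^{s-c\lambda(s)}\). Fix an integer \(s_0\geq3\) such that \(\lambda'(s)\leq1/4\) and \(t_s\geq2\) for \(s\geq s_0\); then \(t_s\) increases in this range. For each integer \(s\geq s_0\), floor \(s\) consists of the states \((s,l)\) with \(s<l\leq s+\lceil4\lambda(s)\rceil\). There is one further state \(o\). The transitions are as follows.
\begin{itemize}
\item From \(o\), enter floor \(l\) with probability \(e^{-l}l^{-2}\), for each \(l\geq s_0\); otherwise stay at \(o\).
\item From \((s,l)\), stay put with probability \(1-1/t_s\); enter floor \(l\) with probability \(e^{s-l}/(2t_s)\); otherwise go to \(o\).
\end{itemize}
This chain is irreducible and aperiodic. Let \(V(o)=1\) and \(V(s,l)=e^s\). Then \(PV(o)\leq2\), and on floor \(s\)
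\[
PV-V\;\leq\;\frac{-e^s+e^s/2+1}{t_s}\;\leq\;-\frac14L(V)^c\,.
\]
So \eqref{eq:drift} holds with \(C=\{o\}\). If \(x\) is on floor \(s\) and \(x'\neq x\), then \(P^m(x,x')\leq m/t_s\). Since \(t_s\to\infty\), all small sets are finite.

\emph{Balance of crossings.} Suppose there is a dominating process based on some \(\Lambda\). Let \(D_s\) consist of the \(d_s=\lceil\sqrt s\rceil\) states of floor \(s\) with the largest values of \(\Lambda\), ties being broken arbitrarily. They make up a fraction at least \(1/(5\sqrt{\log s})\) of the floor. Put
\[
M_k=\max\{s:K_k\cap D_s\neq\emptyset\}\,,
\]
with \(M_k=0\) if there is no such \(s\). If \(M_k=s\geq s_0\), then \(K_k\) contains every state of floor \(s\) outside \(D_s\). From now on \(s,l\geq s_0\). Define
\[
\theta_s=\min\{1,N_0/t_s\}\,,\qquad p_s=\E[\theta_s\,;\,M_0=s]\,,\qquad f_l=\PP[M_0<l\leq M_1]\,.
\]
A state of \(D_s\) stays put throughout the pause with probability at least \(1-\theta_s\). So \eqref{eq:hit} gives \(\PP[M_1<s\mid\F_0]\leq\theta_s\) on \(\{M_0=s\}\). By stationarity,
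\[
f_l\;=\;\PP[M_1<l\leq M_0]\;\leq\;\sum_{s\geq l}p_s\,.
\]
Let \(\eta\) be any positive function with \(\eta(l)\leq e^{(s-l)/2}\eta(s)\) whenever \(l\leq s\). Since \(\sum_{i\geq0}e^{-i/2}<3\), it follows that
\begin{equation}\label{eq:upper}
\sum_le^l\eta(l)f_l\;\leq\;3\sum_se^s\eta(s)p_s\,.
\end{equation}

In the other direction, if \((s,l)\) is a state outside \(D_s\), then
\begin{equation}\label{eq:lower}
\PP[M_1\geq l\mid\F_0]\;\geq\;\frac{\theta_se^{s-l}}{80\sqrt{\log l}}\qquad\text{on }\{M_0=s,\ N_0\leq t_l\}\,.
\end{equation}
Indeed \((s,l)\in K_0\), and the chain leaves this state during the pause with probability at least \(1-e^{-N_0/t_s}\geq\theta_s/2\). On leaving, it lands in \(D_l\) with probability at least \(e^{s-l}/(10\sqrt{\log l})\). It then stays put for the rest of the pause with probability at least \((1-1/t_l)^{t_l}\geq1/4\). Now apply \eqref{eq:hit}.

\emph{A critical exponent.} Let
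\[
\Sigma(a)=\sum_se^{s-a\lambda(s)}p_s\,,\qquad a_*=\inf\{a\in\mathbb R:\Sigma(a)<\infty\}\,.
\]
We have \(\Sigma(c)=\sum_st_sp_s\leq\E N_0<\infty\), so \(a_*\leq c\).

Also \(a_*\geq0\). For \(P^n(x,o)>0\) for all \(x\) and \(n\geq1\), so \eqref{eq:hit} and stationarity give \(\PP[o\in K_0]>0\). Fix \(n\) and \(i\) such that \(\{o\in K_0,\ N_0=n,\ M_0=i\}\) has positive probability. For large \(l\) we have \(P^n(o,D_l)\geq e^{-l}l^{-2}/(20\sqrt{\log l})\). Hence \eqref{eq:hit} gives \(f_l\geq e^{-l}l^{-3}\) for all sufficiently large \(l\). If \(a<0\) and \(\eta=e^{-a\lambda}\), then the left side of \eqref{eq:upper} diverges, and so \(\Sigma(a)=\infty\).

Thus \(a_*(c-a_*)\leq c^2/4<1\). Choose \(\delta>0\) so small that the numbers
\[
a_-=a_*-\delta\,,\qquad a_+=a_*+\delta\,,\qquad\gamma=c-a_*+2\delta
\]
satisfy \(0<a_+\leq2\), \(0<\gamma<3\) and \(a_+\gamma<1\). We shall show that \(\Sigma(a_-)<\infty\), contradicting the definition of \(a_*\).

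\emph{The contradiction.} For \(A\geq1\) put
\[
\eta(s)=\min\{e^{-a_-\lambda(s)},\,Ae^{-a_+\lambda(s)}\}\,,\qquad\Sigma_A=\sum_se^s\eta(s)p_s\,.
\]
Then \(\Sigma_A\leq A\Sigma(a_+)<\infty\). Concavity of \(\lambda\) gives
\begin{equation}\label{eq:eta}
\eta(l)\;\geq\;\eta(s)\,e^{-a_+\lambda'(s)(l-s)}\qquad(l\geq s)\,.
\end{equation}
Since \(a_+\lambda'\leq1/2\), the bound \eqref{eq:upper} applies to this \(\eta\). All the estimates that follow are uniform in \(A\).

Put \(r_s=s+\lceil\gamma\lambda(s)\rceil\). By \eqref{eq:lambda}, \(\log t_{r_s}=s-a_-\lambda(s)+\delta\lambda(s)+O(\log s)\). So for large \(s\)
\begin{equation}\label{eq:long}
t_{r_s}\;\geq\;e^s\eta(s)\,.
\end{equation}
For large \(s\), each of the \(2d_s\) integers \(l\in[r_s,r_s+2d_s)\) gives a state \((s,l)\), and at least \(d_s\) of these states lie outside \(D_s\). For such \(l\), \eqref{eq:eta} and \eqref{eq:lambda} give \(\eta(l)\geq\eta(s)s^{-a_+\gamma/2-o(1)}\). Summing \eqref{eq:lower} over them shows that, on \(\{M_0=s,\ N_0\leq t_{r_s}\}\),
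\[
\sum_{l>s}e^l\eta(l)\,\PP[M_1\geq l\mid\F_0]\;\geq\;s^{(1-a_+\gamma)/2-o(1)}\,\theta_se^s\eta(s)\,.
\]
The power of \(s\) tends to infinity. If instead \(N_0>t_{r_s}\), then \(\theta_se^s\eta(s)\leq N_0\) by \eqref{eq:long}. Hence there is \(s_1\), not depending on \(A\), such that for \(s\geq s_1\)
\[
\sum_{l>s}e^l\eta(l)\,\PP[M_1\geq l\mid\F_0]\;\geq\;4\bigl(\theta_se^s\eta(s)-N_0\bigr)\qquad\text{on }\{M_0=s\}\,.
\]
Integrate over \(\{M_0=s\}\), sum over \(s\geq s_1\), and compare with \eqref{eq:upper}. Writing \(B=\sum_{s<s_1}e^{s-a_-\lambda(s)}\), we obtain
\[
3\Sigma_A\;\geq\;4(\Sigma_A-B-\E N_0)\,.
\]
So \(\Sigma_A\leq4(B+\E N_0)\). Letting \(A\to\infty\) gives \(\Sigma(a_-)<\infty\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
\emph{The chain.} Put \(v_0=1\) and \(W_0=1\). For \(s\geq1\), let \(W_s\) be the largest integer \(w\geq1\) such that \(\varphi(v)\leq2^{-w}v/4\) for all \(v\geq v_{s-1}\), or \(1\) if there is none. Set \(\delta_s=2^{-W_s}\) and \(v_s=v_{s-1}e^{\delta_s}\). The \(W_s\) are finite and non-decreasing. If \((v_s)\) were bounded then \((W_s)\) would be bounded, and \(v_s\) would grow geometrically. So \(v_s\to\infty\), and then \(W_s\to\infty\).

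Floor \(s\geq0\) consists of the states \((s,l)\) with \(1\leq l\leq W_s\). From \((s,l)\), enter floor \(s+2^l\) with probability \(2^{-l}/8\), and otherwise enter floor \(\max\{s-1,0\}\). This chain is irreducible and aperiodic. It descends by at most one floor per step, so its small sets are finite. Let \(V(s,l)=v_s\). For \(s\geq1\) we have \(2^l\delta_s\leq1\) and \(\delta_s\leq1/2\), so
\[
\frac{PV(s,l)}{v_s}-1\;\leq\;\frac{2^{-l}}8\bigl(e^{2^l\delta_s}-1\bigr)-\frac{15}{16}\bigl(1-e^{-\delta_s}\bigr)\;\leq\;\frac{\delta_s}4-\frac{45\,\delta_s}{64}\;\leq\;-\frac{\delta_s}4\,.
\]
For large \(s\), \(\delta_sv_s/4\geq\varphi(v_s)\). Hence \eqref{eq:drift} holds with a finite set \(C\).

\emph{The contradiction.} Suppose there is a dominating process with all pauses at most \(n\). Let \(M_k\) be the highest floor met by \(K_k\), or \(-1\) if \(K_k\) is empty. By \eqref{eq:hit}, \(M_{k+1}\geq M_k-n\), and \(\PP[M_1>M_0\mid\F_0]>0\) on \(\{M_0\geq0\}\). Stationarity then shows that \(M_0\) is unbounded.

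Work on the event \(\{M_0=s\}\), where \(s\geq n\), and put \(Z=M_2-s+2n\geq0\). Apply \eqref{eq:hit} with \(D\) consisting of the \(\lceil W_{s'}/2\rceil\) states of largest \(\Lambda\) on each floor \(s'\geq s-n\). It shows that, with conditional probability at least \(1/2\), the set \(K_1\) contains at least half of some floor \(s'\geq s-n\). For each \((s',l)\in K_1\) on that floor, \eqref{eq:hit} gives \(\PP[Z\geq2^l\mid\F_1]\geq2^{-l}/8\). In that case
\[
\E[Z\mid\F_1]\;\geq\;\sum_{l\geq1}2^{l-1}\,\PP[Z\geq2^l\mid\F_1]\;\geq\;W_{s-n}/32\,.
\]
Therefore \(\E[M_2-M_0\mid\F_0]\geq W_{s-n}/64-2n\) on \(\{M_0=s\}\).

Choose \(a\geq n\) with \(W_{a-n}>128n\), and put \(G_k=\max\{M_k-a,0\}\). The difference \(G_2-G_0\) is non-negative on \(\{M_0<a\}\). It has positive conditional mean on \(\{M_0\geq a\}\), an event of positive probability. So \(\E[G_2-G_0]>0\). But \(\min\{G_2,A\}-\min\{G_0,A\}\) is at least \(-2n\), and has mean zero by stationarity. Letting \(A\to\infty\), Fatou's lemma gives \(\E[G_2-G_0]\leq0\), a contradiction.
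\end{proof}

If \(W_s\) is instead a constant greater than \(128n\), the same proof gives a geometrically ergodic chain which has no dominating process with pauses at most \(n\), on any scale. \citet[Section 3]{K04} showed that sub-sampling can be necessary for a prescribed scale. In general it cannot be avoided by changing the scale either.

\section{Conclusion}

Positive recurrence is needed for there to be an equilibrium to sample. By Theorem \ref{thm:all}, an aperiodic Harris chain needs nothing more for \domCFTP, once it may carry a deadline for its next regeneration. Without such augmentation there are two boundaries. Bounded sub-sampling is guaranteed by geometric drift and by no sub-geometric drift. Sub-sampling with level-dependent pauses is guaranteed by drift of order \(L^c\) exactly when \(c\geq2\).

These boundaries concern whole classes of chains. We have not characterized the individual chains which possess a dominating process, nor decided the drifts of order \(L^{2-o(1)}\) which are smaller than \(L^2\). We also make no claim that the algorithms are efficient.

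\begin{thebibliography}{99}

\bibitem[Asmussen et~al.(1992)]{AGT92}
Asmussen, S., P.~W. Glynn and H.~Thorisson (1992). Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} 2, 130--157.

\bibitem[Baccelli et~al.(2018)]{BHM18}
Baccelli, F., M.-O. Haji-Mirsadeghi and J.~T. Murphy III (2018). Doeblin trees. arXiv:1811.10058.

\bibitem[Blanchet and Dong(2013)]{BD13}
Blanchet, J. and J.~Dong (2013). Perfect sampling for infinite server and loss systems. arXiv:1312.4088.

\bibitem[Blanchet and Meng(2007)]{BM07}
Blanchet, J. and X.-L. Meng (2007). Exact sampling, regeneration and minorization conditions. Technical report.

\bibitem[Comets et~al.(2002)]{CFF02}
Comets, F., R.~Fern\'andez and P.~A. Ferrari (2002). Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} 12, 921--943.

\bibitem[Connor and Fort(2009)]{CF09}
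Connor, S.~B. and G.~Fort (2009). State-dependent Foster--Lyapunov criteria for subgeometric convergence of Markov chains. \emph{Stochastic Process. Appl.} 119, 4176--4193.

\bibitem[Connor and Kendall(2007a)]{CK07}
Connor, S.~B. and W.~S. Kendall (2007a). Perfect simulation for a class of positive recurrent Markov chains. \emph{Ann. Appl. Probab.} 17, 781--808.

\bibitem[Connor and Kendall(2007b)]{CK07b}
Connor, S.~B. and W.~S. Kendall (2007b). Correction: Perfect simulation for a class of positive recurrent Markov chains. arXiv:0711.0804.

\bibitem[Douc et~al.(2004)]{DFMS04}
Douc, R., G.~Fort, E.~Moulines and P.~Soulier (2004). Practical drift conditions for subgeometric rates of convergence. \emph{Ann. Appl. Probab.} 14, 1353--1377.

\bibitem[Flegal and Herbei(2012)]{FH12}
Flegal, J.~M. and R.~Herbei (2012). Exact sampling for intractable probability distributions via a Bernoulli factory. \emph{Electron. J. Stat.} 6, 10--37.

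\bibitem[Foss and Tweedie(1998)]{FT98}
Foss, S.~G. and R.~L. Tweedie (1998). Perfect simulation and backward coupling. \emph{Stochastic Models} 14, 187--203.

\bibitem[Helland and Nilsen(1976)]{HN76}
Helland, I.~S. and T.~S. Nilsen (1976). On a general random exchange model. \emph{J. Appl. Probab.} 13, 781--790.

\bibitem[Kendall(2004)]{K04}
Kendall, W.~S. (2004). Geometric ergodicity and perfect simulation. \emph{Electron. Comm. Probab.} 9, 140--151.

\bibitem[Kendall and M{\o}ller(2000)]{KM00}
Kendall, W.~S. and J.~M{\o}ller (2000). Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. \emph{Adv. Appl. Probab.} 32, 844--865.

\bibitem[Meyn and Tweedie(1993)]{MT93}
Meyn, S.~P. and R.~L. Tweedie (1993). \emph{Markov Chains and Stochastic Stability}. London: Springer.

\bibitem[Nummelin(1978)]{N78}
Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 309--318.

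\bibitem[Propp and Wilson(1996)]{PW96}
Propp, J.~G. and D.~B. Wilson (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9, 223--252.

\bibitem[Rogers and Pitman(1981)]{RP81}
Rogers, L.~C.~G. and J.~W. Pitman (1981). Markov functions. \emph{Ann. Probab.} 9, 573--582.

\end{thebibliography}

\end{document}
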